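\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cY{\mathcal Y}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Intermittency in the hyperbolic Anderson model with time-fractional noise: Stratonovich regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Stratonovich wave equation with a multiplicative Gaussian noise that is fractional in time. We show that X.~Chen's condition for solvability is necessary and sufficient in every dimension, with no sign assumption on the covariance. For homogeneous covariances, in the whole range of solvability, we find the exact large-time and high-moment asymptotics of $\E|u(t,x)|^p$ for every real $p>0$, and the exact logarithmic asymptotics of both tails of $u(t,x)$. When $d\le3$ and the covariance is non-negative, the same limit holds for $\E u^p(t,x)$, $p=1,2,\dots$. This settles Chen's intermittency conjecture: the predicted powers of $t$ and $p$ are correct, while the true constant is strictly smaller than the predicted one, already for $p=1$.
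\end{abstract}

\section{Introduction}\label{intro}

The hyperbolic Anderson model is the wave equation with a random potential. Its solution changes sign, and the Feynman--Kac formula that governs the parabolic model is not available. For Gaussian potentials independent of time, the exact growth of the moments was found in \cite{BCC} (Skorohod regime) and \cite{CH} (Stratonovich regime). Here we consider
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u(t,x)=\Delta u(t,x)+\dot W(t,x)u(t,x),&(t,x)\in\R_+\times\R^d,\\
u(0,x)=1,\quad \partial_tu(0,x)=0,
\end{cases}
\end{equation}
in the Stratonovich sense, where $\dot W$ is a centered Gaussian noise with
\begin{equation}\label{cov}
\E\dot W(s,x)\dot W(r,y)=|s-r|^{-\alpha_0}\gamma(x-y),\qquad
\gamma(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(d\xi).
\end{equation}
Throughout, $0<\alpha_0<1$, and $\mu\ne0$ is a symmetric, non-negative, tempered measure. X.~Chen \cite{C} studied this equation under the hypothesis
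\begin{equation}\label{pos}
d\le3\quad\text{and}\quad\gamma\text{ is a non-negative measure},
\end{equation}
which makes every term in the Wick expansion of a moment non-negative. We assume \eqref{pos} only where we say so. Our first theorem removes it from \cite[Theorem 1.1]{C}. The terms used are defined in Section \ref{setup}.

\begin{theorem}\label{th1}
Let $d\ge1$.
\begin{enumerate}
\item[(1)] Suppose that
\begin{equation}\label{cond}
\int_{\R^d}(1+|\xi|^2)^{-\frac{2-\alpha_0}2}\mu(d\xi)<\infty .
\end{equation}
Then the classical solutions driven by the smoothed noise converge at each $(t,x)$ in $L^p(\Omega)$, for every $p<\infty$. The limit $u$ is the sum of the Stratonovich expansion and is a mild solution of \eqref{eq}.
\item[(2)] If \eqref{cond} fails, then for every $t>0$ the mean of the second term of the smoothed expansion tends to $+\infty$. In particular, the Stratonovich expansion does not exist.
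\end{enumerate}
\end{theorem}

For the asymptotics we assume that $\gamma(cx)=c^{-\alpha}\gamma(x)$ and that \eqref{cond} holds, that is,
\begin{equation}\label{hom}
\mu(cD)=c^\alpha\mu(D)\quad(c>0,\ D\text{ Borel}),\qquad \alpha>0,\quad\alpha+\alpha_0<2 .
\end{equation}
This includes the Riesz kernels in every dimension. It also includes the derivative of a fractional Brownian sheet with $H_0>1/2$ and $H_0+\dots+H_d>d$, where a spatial Hurst index may be smaller than $1/2$.

Let $\cH$ be the Cameron--Martin space of $\dot W$ (Section \ref{CM}). Set
\begin{equation}\label{Phi}
\Lambda(f)=\sup_{g\in H^1,\ \|g\|_2=1}\big\{\la f,g^2\ra-\|\nabla g\|_2^2\big\},\qquad
\Phi(h)=\int_0^1\sqrt{\Lambda(h(s,\cdot))}\,ds,
\end{equation}
\begin{equation}\label{K}
\cK=\sup_{\|h\|_\cH\le1}\Phi(h)\in(0,\infty),\qquad
\cL=\frac{3-\alpha}2\Big(\frac{2\cK}{4-\alpha}\Big)^{\frac{4-\alpha}{3-\alpha}} .
\end{equation}

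\begin{theorem}\label{th2}
Let $d\ge1$, assume \eqref{hom}, and fix $c>0$.
\begin{enumerate}
\item[(1)] As $p+t\to\infty$ with real $p,t\ge c$,
\begin{equation}\label{mom}
\log\E|u(t,x)|^p\sim\cL\,p^{\frac{4-\alpha}{3-\alpha}}\,t^{\frac{4-\alpha-\alpha_0}{3-\alpha}} .
\end{equation}
In particular this holds as $t\to\infty$ for each $p>0$, and as $p\to\infty$ for each $t>0$.
\item[(2)] Under \eqref{pos}, the relation \eqref{mom} also holds for $\log\E u^p(t,x)$, with $p$ ranging over the positive integers.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
Let $d\ge1$ and assume \eqref{hom}. Let $a\to\infty$, with $t>0$ fixed or varying so that $(t/a)^{4-\alpha-\alpha_0}\log a\to0$. Then, for either sign,
\[
\log\P\{\pm u(t,x)\ge e^a\}\sim-\frac{(a/\cK)^{4-\alpha}}{2\,t^{4-\alpha-\alpha_0}} .
\]
\end{theorem}

Under \eqref{pos}, \cite[Theorem 1.2]{C} states the large-$t$ limit for $\E u(t,x)$, and \cite[(1.19)]{C} conjectures it for $\E u^p(t,x)$. In both places $\cL$ is replaced by
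\[
\cL_0=(3-\alpha)\bigg(\frac{2(4-\alpha-2\alpha_0)^{\frac{4-\alpha-2\alpha_0}2}}{(4-\alpha-\alpha_0)^{4-\alpha-\alpha_0}}\Big(\frac{\mathcal M}{4-\alpha}\Big)^{\frac{4-\alpha}2}\bigg)^{\frac1{3-\alpha}},
\]
where, with the supremum over $g$ such that $g(s,\cdot)\in H^1$ and $\|g(s,\cdot)\|_2=1$ for all $s$,
\[
\mathcal M=\sup_g\bigg\{\Big(\int_{[0,1]^2}\int_{\R^{2d}}\frac{\gamma(x-y)}{|s-r|^{\alpha_0}}g^2(s,x)g^2(r,y)\Big)^{1/2}-\int_0^1\|\nabla_xg(s,\cdot)\|_2^2\,ds\bigg\}.
\]

\begin{corollary}\label{cor}
Under \eqref{pos} and \eqref{hom}, $\cL<\cL_0$. Hence the constant in \cite[Theorem 1.2 and (1.19)]{C} has to be replaced by $\cL$.
\end{corollary}

The discrepancy comes from the symmetrization in the proof of \cite[Theorem 6.1]{C}. The kernel $(\theta|s-r|+i(\beta(s)-\beta(r)))^{-\alpha_0}$ is treated there as symmetric, but exchanging $s$ and $r$ conjugates it. These comments concern the October 2025 version of \cite{C}. A 2026 version is cited in \cite{LC}, and we have not seen it. The constant is already described in \cite{BCW} as a proposal, and we claim no priority for doubting it.

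The closest earlier work is the monograph of L.~Chen \cite{LC}. It gives a variational formula for the growth of the \emph{second} Stratonovich moment, states the even moments as a conjecture, and lists real orders, the upper tail and rough noise as open directions. We have seen only part of \cite{LC}, have not compared its variational expression with \eqref{K}, and use none of its results. In the Skorohod regime, Balan and Conus \cite{BC} found the power of $t$, and Balan, L.~Chen and Wang \cite{BCW} found the constant for $p\ge2$, $d=1$ and Riesz kernels. The functional $\Phi$ appears there and in the deterministic companion paper \cite{BCW2}. Rough time-independent noise, in the Skorohod regime with $d=1$, is treated in \cite{WXZ}.

Several of our tools come from these and other papers. The Laplace representation of $|s|^{-\alpha_0}$ and the smoothing scheme are from \cite{C}. Operator-valued Young drivers in the interaction representation go back to \cite{G} and are used for wave equations in \cite{CLO,LC}. Gaussian isoperimetry is used for upper bounds in \cite{LC,BCW}. Schatten norms, time blocks and cones around ground states also appear in \cite{LC}. H\"older's inequality against a Wick exponential is used in \cite{BCC,BCW,WXZ}.

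Four further steps lead to the theorems above. Ordering all the times in a Wick diagram gives a bound that needs no positivity (Lemma \ref{wick}). A point value of the solution is bounded by the norm of the propagator times a variable controlled by finitely many chaoses (Lemma \ref{point}); this gives every $p$ and every $d$. Potentials with a spectral gap are dense for any homogeneous $\mu$ (Lemma \ref{gap}). Finally, an odd moment is bounded below by a high even moment of another functional (Section \ref{signed}).

Two questions remain open. Without \eqref{pos}, we obtain only the upper bound for $|\E u^p|$ when $p$ is odd. We also do not know whether the factor $\log a$ in the range of Theorem \ref{th3} is needed.

The paper is organized as follows. Section \ref{setup} contains the definitions, and Section \ref{exist} proves Theorem \ref{th1}. Section \ref{det} bounds the propagator of a deterministic wave equation, and Section \ref{noise} contains the estimates on the noise. Theorem \ref{th3} is proved in Section \ref{tails}. Theorem \ref{th2} and Corollary \ref{cor} are proved in Section \ref{moments}. The appendix proves the density of potentials with a gap.

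\section{Stratonovich expansion and Cameron--Martin space}\label{setup}

We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Constants $c,C$ may depend on $d,\alpha_0,\mu$ and change from line to line. They never depend on the smoothing.

\subsection{The smoothed noise and the expansion}

Write
\[
|s|^{-\alpha_0}=\int_0^\infty e^{-\lambda|s|}\rho(d\lambda)=\int_\R e^{i\tau s}\nu_0(d\tau),\qquad
\rho(d\lambda)=\frac{\lambda^{\alpha_0-1}d\lambda}{\Gamma(\alpha_0)},\quad \nu_0(d\tau)=c|\tau|^{\alpha_0-1}d\tau,
\]
and $\nu=\nu_0\otimes\mu$. Thus $\dot W$ is a superposition over $\lambda$ of independent fields. As in \cite[Section 2.2]{C}, we discard large $\lambda$ and convolve in space with a heat kernel. For $\ve=(\ve',\ve'')\in(0,1)^2$ this gives jointly Gaussian fields $W_\ve$ with
\[
\E W_\ve(s,x)W_{\tilde\ve}(r,y)=\iint e^{-\lambda|s-r|+i\xi\cdot(x-y)}m_\ve m_{\tilde\ve}\,\rho(d\lambda)\mu(d\xi),\quad
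m_\ve=1_{\{\lambda\le1/\ve'\}}e^{-\ve''|\xi|^2/2}.
\]
Each $W_\ve$ is stationary and continuous, together with all its $x$-derivatives. Its spectral measure $\nu_\ve$ is finite, $\nu_\ve\le\nu$, and $d\nu_\ve/d\nu\to1$ as $\ve\to0$.

Let $G(t)$ be the Fourier multiplier $\sin(t|\xi|)/|\xi|$. It is convolution with a distribution supported in $\{|x|\le t\}$. For potentials smooth in $x$ and piecewise continuous in time, put $S_0=1$ and
\[
S_n(V_1,\dots,V_n)(t)=\int_0^tG(t-s)\big[V_n(s)S_{n-1}(V_1,\dots,V_{n-1})(s)\big]ds .
\]
The classical solution of \eqref{eq} with potential $V$ is $u^V=\sum_nS_n(V,\dots,V)$. Its value at $(t,x)$ depends only on $V$ near the backward light cone, and after a spatial cutoff the series converges in every Sobolev space. The \emph{Stratonovich expansion} is $\sum_nS_n(t,x)$, where $S_n(t,x)$ is the $L^2(\Omega)$-limit of $S_n(W_\ve,\dots,W_\ve)(t,x)$.

On a stationary, mean-square continuous field $F$, the multiplier $G(t)$ acts through the spectral representation, and $\|G(t)F(x)\|_{L^2(\Omega)}\le t\|F(x)\|_{L^2(\Omega)}$. We call $u$ a \emph{mild solution} if
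\begin{equation}\label{mild}
u(t,x)=1+\lim_{\ve\to0}\int_0^tG(t-s)\big[u(s)W_\ve(s)\big](x)\,ds\quad\text{in }L^2(\Omega).
\end{equation}
For $d\le3$, $G(t)$ is integration against a positive measure, and this is the definition in \cite{C}.

We shall use hypercontractivity \cite[Chapter 5]{J}: if $F$ lies in the sum of the Wiener chaoses of order at most $n$, then
\begin{equation}\label{hyper}
\|F\|_{L^q(\Omega)}\le(q-1)^{n/2}\|F\|_{L^2(\Omega)},\qquad q\ge2 .
\end{equation}
By Minkowski's inequality this extends to Hilbert-valued $F$.

\subsection{The variational constant}\label{CM}

Except in Section \ref{exist}, we assume \eqref{hom} from now on. Let $\cH_1$ and $\cH$ be the spaces of real distributions
\[
f=\int e^{i\xi\cdot x}\varphi(\xi)\mu(d\xi),\qquad h=\int e^{i\tau s+i\xi\cdot x}\varphi(\tau,\xi)\nu(d\tau,d\xi),
\]
with norms $\|f\|_{\cH_1}=\|\varphi\|_{L^2(\mu)}$ and $\|h\|_\cH=\|\varphi\|_{L^2(\nu)}$. Then $\cH$ is the homogeneous Sobolev space $\dot H^{(1-\alpha_0)/2}(\R;\cH_1)$. Its order is less than $1/2$, so compactly supported step functions belong to it and are dense. Moreover,
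\begin{equation}\label{sob}
\|h\|_\cH^2=c\iint_{\R^2}\frac{\|h(s)-h(r)\|_{\cH_1}^2}{|s-r|^{2-\alpha_0}}ds\,dr,\qquad
\int_0^T\|h(s)\|_{\cH_1}^2ds\le CT^{1-\alpha_0}\|h\|_\cH^2 .
\end{equation}
The identity follows from Plancherel's theorem. The inequality is dual to Schur's bound for the kernel $|s-r|^{-\alpha_0}$ on $[0,T]$.

For $g\in H^1$ we have $|\widehat{g^2}(\xi)|\le\min\{\|g\|_2^2,\ 2\|g\|_2\|\nabla g\|_2/|\xi|\}$. Since $\alpha<2$, homogeneity gives
\begin{equation}\label{form}
|\la f,g^2\ra|\le C\|f\|_{\cH_1}\|g\|_2^{2-\alpha/2}\|\nabla g\|_2^{\alpha/2}.
\end{equation}
Hence $0\le\Lambda(f)\le C\|f\|_{\cH_1}^{4/(4-\alpha)}$, where the lower bound comes from letting $\|\nabla g\|_2\to0$. Being convex and locally bounded, $\Lambda$ is continuous on $\cH_1$. By \eqref{sob}, $\Phi$ is continuous on $\cH$ and $\cK<\infty$. Also $\cK>0$, since $\Lambda$ is positive at a large multiple of $\gamma*g^2$ for Gaussian $g$.

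The map $h\mapsto c^2h(s,cx)$ multiplies $\Phi$ by $c$ and the norm by $c^{(4-\alpha)/2}$. Therefore
\begin{equation}\label{var}
\sup_{\|h\|_\cH\le r}\Phi(h)=\cK r^{\frac2{4-\alpha}},\qquad
\sup_h\Big\{\Phi(h)-\frac{\|h\|_\cH^2}2\Big\}=\sup_{y>0}\Big\{y-\frac12\Big(\frac y\cK\Big)^{4-\alpha}\Big\}=\cL .
\end{equation}

If $\mu$ is carried by a subspace of $\R^d$, then $W_\ve$, $u$ and the elements of $\cH_1$ depend only on the projection of $x$ to that subspace. The value of $\Lambda(f)$ is the same on the subspace as on $\R^d$: use Fubini's theorem for one inequality and product test functions for the other. So we may add or remove coordinates on which the noise does not depend.

\section{Proof of Theorem \ref{th1}}\label{exist}

Regard $1,\dots,n$ and $n+1,\dots,2n$ as two chains of vertices. Let $\mathcal D$ be a pairing of all the vertices. To a pair $e=(j,k)$ attach variables $\lambda_e,\xi_e$, and put $\lambda_j=\lambda_k=\lambda_e$ and $\xi_j=-\xi_k=\xi_e$. Let $r_l$ be the modulus of the sum of the $\xi_j$ over the vertices $j\le l$ in the chain of $l$. Define $r_l^-$ in the same way with $j<l$. Then $|\xi_l|\le r_l+r_l^-$. By Wick's formula, at any point $(t,x)$,
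\begin{equation}\label{pair}
\E S_n(W_{\ve_1},\dots,W_{\ve_n})S_n(W_{\ve_{n+1}},\dots,W_{\ve_{2n}})
=\sum_{\mathcal D}\int F_{\mathcal D}\prod_{e=(j,k)}m_{\ve_j}m_{\ve_k}\,\rho(d\lambda_e)\mu(d\xi_e),
\end{equation}
where
\[
F_{\mathcal D}=\int\prod_{l=1}^{2n}\frac{\sin(r_l(s_l^+-s_l))}{r_l}\prod_{e=(j,k)}e^{-\lambda_e|s_j-s_k|}\,ds_1\cdots ds_{2n}.
\]
Here the times lie in $[0,t]$ and increase along each chain, and $s_l^+$ is the next time in the chain of $l$, with $s_n^+=s_{2n}^+=t$.

\begin{lemma}\label{wick}
There is an absolute constant $C$ such that, for every $\theta>0$,
\[
|F_{\mathcal D}|\le C^ne^{5\theta t}\theta^{-2n}\prod_{e\in\mathcal D}\frac1{(\theta+|\xi_e|)(\theta+\lambda_e+|\xi_e|)} .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\theta=1$. We can write $\sin(rs)/r=\int e^{zs}\pi_r(dz)$, where the complex measure $\pi_r$ has total variation at most $C/(1+r)$, and on its support $|\mathrm{Re}\,z|\le2$ and $\big||\mathrm{Im}\,z|-r\big|\le2$. For $r\ge1$ use two atoms at $\pm ir$. For $r<1$ use $dz/(2\pi i(z^2+r^2))$ on the circle $|z|=2$.

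Fix the resulting variables $z_l$, and fix one of the at most $4^n$ interleavings of the two chains. The times cut $[0,t]$ into intervals of lengths $\tau_0,\dots,\tau_{2n}$, and the integrand is $\prod_me^{-w_m\tau_m}$. Here $w_m$ is the sum of the $\lambda_e$ over the pairs that straddle the $m$th interval, minus the $z_l$ of the latest vertex of each chain that has already started. Thus $\mathrm{Re}\,w_m\ge-4$. By Laplace inversion, the time integral has modulus at most
\begin{equation}\label{inv}
e^{5t}\int_\R\prod_{m=0}^{2n}D_m^{-1}\,dy,\qquad D_m=|5+iy+w_m|\ge1 .
\end{equation}
Suppose the vertex $l$ separates the intervals $m-1$ and $m$. Then
\[
|\mathrm{Re}(w_m-w_{m-1})|\ge\lambda_l-4,\qquad |\mathrm{Im}(w_m-w_{m-1})|\ge|r_l-r_l^-|-4 .
\]
So $\max(D_{m-1},D_m)\ge c(1+\lambda_l+|r_l-r_l^-|)$, and
\[
\prod_{m=0}^{2n}D_m^2=D_0D_{2n}\prod_{m=1}^{2n}D_{m-1}D_m
\ge c^{2n}D_0D_{2n}\min(D_0,D_1)\prod_l(1+\lambda_l+|r_l-r_l^-|).
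\]
By H\"older's inequality, $\int(D_0D_{2n}D_i)^{-1/2}dy\le\int(1+y^2)^{-3/4}dy$ for $i=0,1$. We insert this in \eqref{inv}, integrate over the $z_l$, and use $\prod_l(1+r_l)\ge\prod_l(1+r_l^-)$. This gives
\[
|F_{\mathcal D}|\le C^ne^{5t}\prod_{l=1}^{2n}\Big[(1+r_l)(1+r_l^-)(1+\lambda_l+|r_l-r_l^-|)\Big]^{-1/2}.
\]
Now observe that
\begin{equation}\label{elem}
b(1+a-b)\ge a\qquad\text{for }a\ge b\ge1 .
\end{equation}
With $a=1+\max(r_l,r_l^-)\ge(1+|\xi_l|)/2$, the $l$th bracket is therefore at least $a(a+\lambda_l)$. Each pair has two vertices, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(1) Since $\int(b+\lambda)^{-1}\rho(d\lambda)=Cb^{\alpha_0-1}$, each factor in Lemma \ref{wick} has integral $C\int(\theta+|\xi|)^{\alpha_0-2}\mu(d\xi)$, which is finite by \eqref{cond}. By dominated convergence, \eqref{pair} has a limit as all the $\ve_j$ tend to $0$. Hence $S_n(W_{\ve_1},\dots,W_{\ve_n})(t,x)$ is Cauchy in $L^2(\Omega)$, and by \eqref{hyper} in every $L^q(\Omega)$.

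Take $\theta=n/t$, so that the integral above is at most $C(1+t)^2$. There are at most $2^nn!$ pairings, and $n^{2n}\ge(n!)^2$. Thus
\begin{equation}\label{Sn}
\|S_n(W_{\ve_1},\dots,W_{\ve_n})(t,x)\|_{L^q(\Omega)}\le\frac{(Cq(1+t)^4)^{n/2}}{\sqrt{n!}},\qquad q\ge2 .
\end{equation}
This is summable, so $u^{W_\ve}(t,x)\to u(t,x)=\sum_nS_n(t,x)$ in every $L^q(\Omega)$. By stationarity the convergence is uniform in $x$. Using $q=4$ and the bound on $G(t)$, we see that the integral in \eqref{mild} equals
\[
\sum_{n\ge1}\lim_{\tilde\ve\to0}S_n(W_{\tilde\ve},\dots,W_{\tilde\ve},W_\ve)(t,x).
\]
By the joint convergence and \eqref{Sn}, this tends to $u(t,x)-1$.

(2) Put $k_\lambda(s)=\frac12(t-s)^2e^{-\lambda s}$. Then $\E S_2(W_\ve,W_\ve)(t,x)=\iint m_\ve^2\,I(\lambda,|\xi|)\rho(d\lambda)\mu(d\xi)$, where
\[
I(\lambda,r)=\int_0^tk_\lambda(s)\frac{\sin rs}r\,ds=\int_0^t(-k_\lambda'(s))\frac{1-\cos rs}{r^2}\,ds\ge0 .
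\]
If $r\ge2/t$ and $r\le\lambda\le2r$, the range $s\le1/r$ gives $I\ge ct^2r^{-2}$. So the limit of the means is at least $ct^2\int_{|\xi|\ge2/t}|\xi|^{\alpha_0-2}\mu(d\xi)$, which is infinite when \eqref{cond} fails.
\end{proof}

\section{Growth bound for the wave propagator}\label{det}

Fix $\kappa$ and $\beta$ with
\[
0<\kappa<1-\alpha_0,\qquad\alpha+\alpha_0+2\kappa<2,\qquad\tfrac12<\beta<\tfrac{1+\kappa}2 .
\]
The function $w(\xi)=\la\xi\ra^{-(2-\alpha_0-2\kappa)}$ is then $\mu$-integrable. Let $T\ge2$ be an integer. The letter $I$ denotes an interval $[j,j+1]\subset[0,T]$ with $j$ an integer. Fix $\chi_0\in C_c^\infty(\R^d)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $\{|x|\le3\}$, and put $\chi(x)=\chi_0(x/T)^2$.

\subsection{The interaction representation}

Let $\omega=(1-\Delta)^{1/2}$ and $\cE=H^{1/2}\times H^{-1/2}$. On $\cE$ put
\[
A(v,\dot v)=(\dot v,-\omega^2v),\qquad B(V)(v,\dot v)=(0,Vv).
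\]
The group $e^{tA}$ is unitary. In this section a potential is a bounded, strongly measurable family of operators $V(s):H^{1/2}\to H^{-1/2}$; a bounded function is an example. The equation $\partial_t^2v=\Delta v+Vv$ reads $\psi'=(A+B(1+V))\psi$. Let $U^V(t,s)$ be its propagator. Define
\[
X_{s,t}(V)=\int_s^te^{-rA}B(V(r))e^{rA}dr,\qquad [V]_I=\sup_{s<t\text{ in }I}\frac{\|X_{s,t}(V)\|}{(t-s)^\beta}.
\]
Clearly $[V]_I\le\sup_s\|V(s)\|$. For a path $Y$, write $[Y]_\beta$ for its $\beta$-H\"older seminorm and $\|Y\|_\beta=\sup\|Y\|+[Y]_\beta$. Set
\[
\cY(V)=\big\|t\mapsto e^{-tA}U^V(t,0)\big\|_\beta\quad\text{on }[0,T],\qquad\text{so that }\cY(V)\ge1 .
\]
We use Young's inequality \cite{Y}, which holds for any bounded bilinear product of Banach spaces:
\begin{equation}\label{young}
\Big\|\int_s^tdX(r)\,(Y(r)-Y(s))\Big\|\le C(t-s)^{2\beta}[X]_\beta[Y]_\beta .
\end{equation}

\begin{lemma}\label{Y}
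Let $I=[j,j+1]$.
\begin{enumerate}
\item[(i)] On $I$, the path $Y(t)=e^{-tA}U^V(t,j)$ satisfies $\log\|Y\|_\beta\le C(1+[V]_I^{1/\beta})$.
\item[(ii)] If $[V]_I,[V']_I\le M$, then $\|U^V(j+1,j)-U^{V'}(j+1,j)\|\le C_M[V-V']_I$.
\item[(iii)] $[\chi V]_I\le C[V]_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $dY=dX(1+V)\,Y$. Put $x=1+[V]_I$. On a subinterval $[s,s+\ell]$, \eqref{young} gives $[Y]_\beta\le x(\|Y(s)\|+C\ell^\beta[Y]_\beta)$, where we may take $C\ge1$. If $\ell^\beta\le1/(2Cx)$, then $[Y]_\beta\le2x\|Y(s)\|$ and $\sup\|Y\|\le2\|Y(s)\|$ on the subinterval. Now iterate over $O(x^{1/\beta})$ subintervals.

(ii) The difference equals $\int_IU^V(j+1,r)e^{rA}\,dX(V-V')(r)\,e^{-rA}U^{V'}(r,j)$. The right factor is controlled by (i), and the left factor by the same argument run backward in time. Apply \eqref{young}.

(iii) The operators $\chi$ and $[A,\chi]=B([\Delta,\chi])$ are bounded on $\cE$, uniformly in $T$. So $e^{-rA}\chi e^{rA}$ is bounded and Lipschitz in $r$. Apply \eqref{young} to $dX(\chi V)=e^{-rA}\chi e^{rA}dX(V)$.
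\end{proof}

The coordinates $2^{-1/2}(\omega^{1/2}v\mp i\omega^{-1/2}\dot v)$ identify the complexification of $\cE$ with $L^2\oplus L^2$ and diagonalize $A$. Up to a constant factor, each of the four entries of $X_{s,t}(V)$ then has the Fourier kernel
\begin{equation}\label{kernel}
(ab)^{-1/2}\int_s^te^{i\Omega r}\,\widehat{V(r)}(\zeta-\zeta')\,dr,\qquad a=\la\zeta\ra,\quad b=\la\zeta'\ra,\quad\Omega=\pm a\pm b .
\end{equation}
For $\ell=t-s\le1$ we have
\[
\int\Big|\int_s^te^{i(\Omega+\tau)r}dr\Big|^2\nu_0(d\tau)=2\int_0^\ell\!\!\int_0^r\frac{\cos\Omega y}{y^{\alpha_0}}\,dy\,dr
\le C\ell\min(\ell,\la\Omega\ra^{-1})^{1-\alpha_0}.
\]
Also $|\Omega|\ge|a-b|$, and \eqref{elem} gives $ab(1+|a-b|)^{1-\alpha_0-\kappa}\ge\max(a,b)^{2-\alpha_0-\kappa}$. Hence
\begin{equation}\label{key}
\frac1{ab}\int\Big|\int_s^te^{i(\Omega+\tau)r}dr\Big|^2\nu_0(d\tau)\le C(t-s)^{1+\kappa}(a+b)^{-(2-\alpha_0-\kappa)} .
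\end{equation}

\begin{lemma}\label{CMb}
We have $[h]_I\le C\|h\|_\cH$. For $h:I\to\cH_1$,
\[
[h]_I^2\le C\int_I\|h(s)\|_{\cH_1}^2ds+C\iint_{I^2}\frac{\|h(s)-h(r)\|_{\cH_1}^2}{|s-r|^{2-\alpha_0}}ds\,dr .
\]
Here $X_{s,t}(h)$ is first defined as a form on Schwartz functions if $h$ is unbounded.
\end{lemma}

\begin{proof}
Let $h\in\cH$ correspond to $\varphi$. By \eqref{kernel}, an entry of $X_{s,t}(h)$ is a $\mu(d\xi)$-integral of Fourier multipliers composed with the frequency shift by $\xi$. Since $a+b\ge\la\xi\ra$ when $\zeta-\zeta'=\xi$, \eqref{key} bounds the multiplier by $C(t-s)^\beta w(\xi)^{1/2}\|\varphi(\cdot,\xi)\|_{L^2(\nu_0)}$. The Cauchy--Schwarz inequality in $\xi$ gives the first claim. For the second, extend $h$ by reflection at the ends of $I$, multiply by a smooth cutoff in time, and use the first claim and \eqref{sob}.
\end{proof}

\subsection{Freezing the potential}

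Let $V(x)$ be real and bounded, and let $H=\Delta+V\le\lambda$ with $\lambda\ge0$. Put $P=(\lambda+1-H)^{1/2}$, and let $C_1$ satisfy $C_1^{-1}\omega^2\le P^2\le C_1\omega^2$. By the L\"owner--Heinz inequality, $\|P^{1/2}v\|_2+\|P^{-1/2}\dot v\|_2$ is an equivalent norm on $\cE$. In this norm the entries of $U^V(t,0)$ are
\[
\cosh(t\sqrt H),\qquad P\,\frac{\sinh(t\sqrt H)}{\sqrt H},\qquad P^{-1}\sqrt H\sinh(t\sqrt H).
\]
So for $0\le z\le\lambda$ the spectral theorem gives
\begin{equation}\label{spec}
\|U^V(t,0)1_{\{H\le z\}}\|\le C(\lambda,C_1)(1+|t|)e^{|t|\sqrt z}.
\end{equation}

Now let $V=\chi f$, where $f$ is bounded and $\|f\|_{\cH_1}\le M$. With $\chi_1=\chi_0(\cdot/T)$ we have $\|\nabla(\chi_1g)\|_2^2=\int\chi_1^2|\nabla g|^2-\int g^2\chi_1\Delta\chi_1$. Since $\Lambda(f)\ge0$, we may take $\lambda=\Lambda(f)+CT^{-2}$. By \eqref{form}, $\frac12\omega^2-C_M\le P^2\le C_M\omega^2$. As $P^2\ge1$, the constant $C_1$ depends only on $M$. Therefore
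\begin{equation}\label{frozen}
\|U^{\chi f}(t,0)\|\le C_M(1+t)e^{t\sqrt{\Lambda(f)}},\qquad0\le t\le T .
\end{equation}

\begin{theorem}\label{growth}
For every $\delta>0$ there is $\eta>0$ such that the following holds for all large $T$ and all $r\ge0$. If $h\in\cH$ is bounded and continuous, $\|h\|_\cH\le rT^{\alpha_0/2}$ and $\max_I[V]_I\le\eta$, then
\[
\log\cY(\chi h+V)\le T\big(\cK r^{\frac2{4-\alpha}}+\delta(1+r^2)\big).
\]
\end{theorem}

\begin{proof}
Let $J$ be a block of $L\le T$ consecutive unit intervals, and write $U^V_J$ for the propagator across $J$. Let $f\in\cH_1$ be bounded, let $Z$ be a potential, and put $e=\sum_{I\subset J}[Z]_I^2$. We claim that, for a suitable $L=L(\delta)$,
\begin{equation}\label{block}
\log\|U_J^{\chi f+Z}\|\le L\big(\sqrt{\Lambda(f)}+\delta+\delta\|f\|_{\cH_1}^2\big)+C_\delta\,e .
\end{equation}
By Lemmas \ref{Y} and \ref{CMb}, the left side is at most
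\begin{equation}\label{crude}
CL(1+\|f\|_{\cH_1}^{1/\beta})+Ce .
\end{equation}
As $1/\beta<2$, there is $M$, depending on $\delta$ but not on $L$, such that this proves \eqref{block} for $\|f\|_{\cH_1}>M$. For $\|f\|_{\cH_1}\le M$, choose $L$ so that $1+C_M(1+L)\le e^{\delta L}$, with $C_M$ from \eqref{frozen}. By Lemma \ref{Y}(ii) there is $e_0=e_0(M,L)>0$ such that $\|U_J^{\chi f+Z}-U_J^{\chi f}\|\le1$ when $e\le e_0$. In that case \eqref{frozen} gives \eqref{block}. When $e>e_0$, \eqref{crude} is at most $C_\delta e$. This proves the claim.

Apply \eqref{block} with $f=h(s)$ and $Z=\chi(h-h(s))+V$, and average over $s\in J$. By Lemmas \ref{Y}(iii) and \ref{CMb}, the average of $e$ is at most
\[
2L\eta^2+C_L\iint_{J^2}\frac{\|h(s)-h(s')\|_{\cH_1}^2}{|s-s'|^{2-\alpha_0}}ds\,ds' .
\]
Any time in $[0,T]$ is reached through disjoint blocks followed by at most $L$ unit intervals. On those intervals use Lemma \ref{Y}(i) and $[h]_I\le C\|h\|_\cH$. Summing and using \eqref{sob}, we get
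\[
\log\cY(\chi h+V)\le\int_0^T\sqrt{\Lambda(h(s))}\,ds+\delta T+C\delta T^{1-\alpha_0}\|h\|_\cH^2+C_\delta\big(1+\|h\|_\cH^2+T\eta^2\big).
\]
The integral equals $T\Phi(h(T\cdot))$, and $\|h(T\cdot)\|_\cH=T^{-\alpha_0/2}\|h\|_\cH\le r$. We conclude by \eqref{var} and $\alpha_0<1$, choosing $\eta$ small and renaming $\delta$.
\end{proof}

\section{Bounds for the noise and for point values}\label{noise}

Let $\mathfrak S_q$ be the Schatten class. Define $[V]_{I,q}$ like $[V]_I$, with the norm of $\mathfrak S_q$ in place of the operator norm. The next proof is the pairing argument behind the non-commutative Khintchine inequality \cite{Bu}.

\begin{lemma}\label{schatten}
There is an integer $m_0$ such that $\E[\chi W_\ve]_{I,2m}^{2m}\le(Cm)^mT^d$ for all integers $m\ge m_0$. Consequently,
\begin{equation}\label{small}
\E\max_I[\chi W_\ve]_I\le C\sqrt{\log T}.
\end{equation}
\end{lemma}

\begin{proof}
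Let $X$ be an entry of $X_{s,t}(\chi W_\ve)$, with $s<t$ in $I$. By \eqref{kernel}, its kernel $X(\zeta,\zeta')$ is a Wiener integral against the random spectral measure of $W_\ve$. Put $k(\eta)=\la\eta\ra|\widehat\chi(\eta)|$, so that $\|k\|_1\le C$ and $\|k\|_\infty\le CT^d$. We have $\la\xi\ra\le C(a+b)\la\zeta-\zeta'-\xi\ra$. So by \eqref{key}, for fixed $\xi$ the integrand has $L^2(\nu_0)$-norm at most
\[
C(t-s)^{\frac{1+\kappa}2}(a+b)^{-\kappa/2}w(\xi)^{1/2}k(\zeta-\zeta'-\xi).
\]
Write $\mathrm{tr}(XX^*)^m$ as an integral over a cycle $\zeta_1,\dots,\zeta_{2m},\zeta_{2m+1}=\zeta_1$. (First restrict all frequencies to a ball, and remove the restriction by Fatou's lemma.) Apply Wick's formula, $\nu_\ve\le\nu$, and the Cauchy--Schwarz inequality in $\tau$. Each pairing contributes at most
\[
\Big(C(t-s)^{1+\kappa}\int w\,d\mu\Big)^m\sup_{\xi_1,\dots,\xi_{2m}}\int\prod_{j=1}^{2m}\la\zeta_j\ra^{-\kappa/2}k(\zeta_j-\zeta_{j+1}-\xi_j)\,d\zeta .
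\]
Since $\prod_j\la\zeta_j\ra^{-\kappa/2}\le\frac1{2m}\sum_j\la\zeta_j\ra^{-m\kappa}$, the last integral is at most $\|k\|_\infty\|k\|_1^{2m-1}\int\la\zeta\ra^{-m\kappa}d\zeta$. If $m_0\kappa>d$, we obtain
\[
\E\|X_{s,t}(\chi W_\ve)\|_{\mathfrak S_{2m}}^{2m}\le T^d\big(Cm(t-s)^{1+\kappa}\big)^m .
\]
Dyadic chaining now bounds the $L^{2m}(\Omega)$-norm of $[\chi W_\ve]_{I,2m}$ by
\[
C\sqrt m\,T^{\frac d{2m}}\sum_{j\ge0}2^{j(\beta+\frac1{2m}-\frac{1+\kappa}2)}.
\]
The sum is bounded uniformly in $m\ge m_0$ if $m_0$ is large. For \eqref{small}, take $m=m_0+\lceil\log T\rceil$ and sum the $2m$th moments over the $T$ intervals.
\end{proof}

Evaluation at a point is not continuous on $H^{1/2}$. However, a sufficiently long product of operators in $\mathfrak S_{2m}$ is Hilbert--Schmidt, and such an operator has a kernel that can be evaluated at almost every point. By stationarity, one point is enough.

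\begin{lemma}\label{point}
For all $T$, $\ve$ and $\sigma>0$ there are a non-random point $x$ with $|x|\le1$ and a random variable $\Theta\ge0$ such that
\[
|u^{\sigma W_\ve}(T,x)|\le\Theta\,\cY(\sigma\chi W_\ve)\ \text{ a.s.},\qquad
\|\Theta\|_{L^q(\Omega)}\le CT^C(1+\sigma\sqrt q)^{m_0}\quad(q\ge2).
\]
\end{lemma}

\begin{proof}
Write $m=m_0$ and $U^0(s)=U^0(s,0)$, and put
\[
\widetilde X(t)=\int_0^tU^0(-s)B(\chi W_\ve(s))U^0(s)\,ds,\qquad y(s)=U^0(-s)U^{\sigma\chi W_\ve}(s,0)(\chi,0).
\]
Then $dy=\sigma\,d\widetilde X\,y$. By finite speed of propagation, $u^{\sigma W_\ve}(T,\cdot)$ is the first component of $U^0(T)y(T)$ on the unit ball. By \eqref{spec}, $e^{-sA}U^0(s)$ and its inverse have norms and Lipschitz constants at most $CT$ on $[0,T]$. Hence
\begin{equation}\label{ynorm}
\|y\|_\beta\le CT^C\cY(\sigma\chi W_\ve).
\end{equation}
By \eqref{young} and Lemma \ref{schatten}, the H\"older norm $\Xi$ of $\widetilde X$ in $\mathfrak S_{2m}$ satisfies $\E\Xi^{2m}\le CT^C$.

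Let $\Psi_0=1$ and $\Psi_n(s)=\int_s^T\Psi_{n-1}\,d\widetilde X$. Repeated integration by parts gives
\begin{equation}\label{duh}
y(T)=\sum_{n<m}\sigma^n\Psi_n(0)y(0)-\sigma^m\int_0^Td\Psi_m(s)\,y(s).
\end{equation}
By \eqref{young} and H\"older's inequality for Schatten norms, $\Psi_n$ has H\"older norm at most $(CT^C\Xi)^n$ in $\mathfrak S_{2m/n}$, for $1\le n\le m$. So the first component $\Gamma(s)$ of $U^0(T)\Psi_m(s)$ is a Hilbert--Schmidt operator from $\cE$ to $L^2(\R^d)$. Its increment $\Gamma_J$ over an interval $J$ has a kernel $x\mapsto\Gamma_J(x)\in\cE^*$, and
\begin{equation}\label{HS}
\int\E\|\Gamma_J(x)\|^2dx\le CT^C|J|^{2\beta}.
\end{equation}
The matrix elements of $\Gamma_J$ are continuous polynomials of degree $m$ in $W_\ve$. So for almost every $x$, \eqref{hyper} applies to $\Gamma_J(x)$ with $n=m$.

Let $J$ run over the dyadic subintervals of $[0,T]$, with left and right halves $J^-$ and $J^+$. Telescoping the Riemann sums gives $\int_0^Td\Gamma\,y=\Gamma_{[0,T]}y(0)+\sum_J\Gamma_{J^+}y_{J^-}$, where $y_{J^-}$ is the increment of $y$. Thus, for almost every $x$,
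\[
\Big|\Big(\int_0^Td\Gamma\,y\Big)(x)\Big|\le\|y\|_\beta R(x),\qquad R(x)=\|\Gamma_{[0,T]}(x)\|+\sum_J|J|^\beta\|\Gamma_{J^+}(x)\| .
\]
Let $\bar R(x)$ be the same sum with each term replaced by its $L^2(\Omega)$-norm. Since $2\beta>1$, \eqref{HS} gives $\|\bar R\|_{L^2(dx)}\le CT^C$. By Fubini's theorem we can choose $x$ in the unit ball at which the preceding statements hold almost surely and $\bar R(x)\le CT^C$. Then $\|R(x)\|_{L^q(\Omega)}\le CT^Cq^{m/2}$.

The terms $n<m$ in \eqref{duh} contribute $\sigma^nS_n(W_\ve,\dots,W_\ve)(T,x)$. By \eqref{Sn}, \eqref{ynorm} and $\cY\ge1$, we may take
\[
\Theta=\sum_{n<m}\sigma^n|S_n(W_\ve,\dots,W_\ve)(T,x)|+CT^C\sigma^mR(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{tails}

Let $u_\sigma$ be the solution with noise $\sigma\dot W$. The field $c^{-2}W_\ve(s/c,x/c)$ has the law of $c^{-(4-\alpha-\alpha_0)/2}W_{\tilde\ve}$, with $\tilde\ve=(c\ve',c^2\ve'')$. Taking $c=T/t$ and using stationarity, we get
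\begin{equation}\label{scale}
u(t,x)\overset d=u_\sigma(T,0),\qquad\sigma^2=\Big(\frac tT\Big)^{4-\alpha-\alpha_0}.\qquad\text{Put }N=\frac{T^{\alpha_0}}{\sigma^2}=\frac{T^{4-\alpha}}{t^{4-\alpha-\alpha_0}} .
\end{equation}
We prove that, as $T\to\infty$ with $\sigma^2\log T\to0$,
\begin{equation}\label{LDP}
\frac1N\log\P\{\pm u_\sigma(T,0)\ge e^{yT}\}\longrightarrow-\frac12\Big(\frac y\cK\Big)^{4-\alpha}\qquad\text{for every }y>0 .
\end{equation}
Theorem \ref{th3} follows by taking $T=\lfloor a\rfloor$ and $y$ close to $1$.

We use two facts about a centered Gaussian vector $Z$ in a separable Banach space, with Cameron--Martin unit ball $O$. They follow from the Gaussian isoperimetric inequality and the Cameron--Martin formula \cite[Chapter 4]{Le}. If $D$ is closed and symmetric and $\P\{Z\in D\}\ge1/2$, then
\begin{equation}\label{borell}
\P\{Z\notin D+rO\}\le e^{-r^2/2},\qquad\P\{Z\in D+h\}\ge\tfrac12e^{-r^2/2}\quad(h\in rO).
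\end{equation}
We apply them to $Z=\sigma W_\ve$ in $C([0,T]\times\mathrm{supp}\,\chi)$, with $D=D_\eta=\{V:\max_I[\chi V]_I\le\eta\}$. For fixed $\eta>0$, \eqref{small} shows that eventually $\P\{Z\in D_\eta\}\ge1/2$ for all $\ve$. The ball $O$ consists of the restrictions of the real functions $\int e^{i\tau s+i\xi\cdot x}\varphi\,d\nu_\ve$ with $\|\varphi\|_{L^2(\nu_\ve)}\le\sigma$. These functions are bounded and continuous, and their $\cH$-norm is at most $\sigma$.

\subsection{Upper bound for (\ref{LDP})}

Given $\delta>0$, take $\eta$ from Theorem \ref{growth}, and apply \eqref{borell} with radius $r\sqrt N$. Since $\sigma\sqrt N=T^{\alpha_0/2}$, we eventually have
\begin{equation}\label{up}
\P\Big\{\log\cY(\sigma\chi W_\ve)>T\big(\cK r^{\frac2{4-\alpha}}+\delta(1+r^2)\big)\Big\}\le e^{-Nr^2/2}\quad\text{for all }r\ge0\text{ and all }\ve .
\end{equation}
Markov's inequality with $q=\sigma^{-2}$ in Lemma \ref{point} gives, for large $T$,
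\[
\P\{\Theta>e^{\delta T}\}\le(CT^Ce^{-\delta T})^{1/\sigma^2}\le\exp\{-\delta NT^{1-\alpha_0}/2\},
\]
which is negligible at speed $N$. If $r^2<(y/\cK)^{4-\alpha}$, choose $\delta$ with $\cK r^{2/(4-\alpha)}+\delta(2+r^2)<y$. Use Lemma \ref{point} and stationarity, and let $\ve\to0$. We get
\[
\limsup N^{-1}\log\P\{|u_\sigma(T,0)|\ge e^{yT}\}\le-r^2/2,
\]
which proves the upper bound.

\subsection{Lower bound for (\ref{LDP})}

By the end of Section \ref{CM}, we may assume that the support of $\mu$ spans $\R^d$. Call $f\in\cH_1$ \emph{gapped} if it is bounded together with all its derivatives, $\Lambda(f)>0$, and $\Lambda(f)$ lies above the essential spectrum of $\Delta+f$. Then $\Lambda(f)$ is a simple isolated eigenvalue with a strictly positive eigenfunction \cite[Section XIII.12]{RS}. Gapped potentials are dense in $\cH_1$ by Lemma \ref{gap}.

Fix a sign, and fix $r>0$ with $r^2>(y/\cK)^{4-\alpha}$. By \eqref{var} and the continuity of $\Phi$, there is a compactly supported step function $h$ with $\|h\|_\cH<r$ and $\Phi(h)>y$, whose successive values $f_1,\dots,f_n$ on $[0,1)$ are gapped. Let $a_j=\sqrt{\Lambda(f_j)}$, and let $\phi_j>0$ be the normalized eigenfunction. Put
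\[
M_j=U^{f_j}(1,0),\qquad e_j=(\phi_j,a_j\phi_j),\qquad\ell_j(v,\dot v)=\tfrac12\la\phi_j,v+\dot v/a_j\ra .
\]
By \eqref{spec}, $e^{a_j}$ is a simple eigenvalue of $M_j$ with spectral projection $\ell_j(\cdot)e_j$, and the rest of the spectrum lies in a smaller disc.

\medskip\noindent{\bf Step 1: a weighted space.}
Let $\vartheta(x)=e^{-\la bx\ra}$ with $0<b\le1$, and let $\cE_\vartheta=\{\psi:\vartheta\psi\in\cE\}$. This space contains the initial value $(1,0)$. We have $\vartheta\Delta\vartheta^{-1}=\Delta+P_b$, where the first-order operator $P_b:H^{1/2}\to H^{-1/2}$ has norm at most $Cb$. So $\vartheta U^V\vartheta^{-1}=U^{V+P_b}$, and Lemma \ref{Y}(ii) holds in $\cE_\vartheta$ too.

Fix $b$ small. By the stability of isolated eigenvalues \cite[Section IV.3]{Ka}, each $M_j$ has on $\cE_\vartheta$ a simple eigenvalue near $e^{a_j}$, with the rest of its spectrum in a smaller disc. This eigenvalue is $e^{a_j}$, since $e_j\in\cE_\vartheta$. As $\cE$ is dense in $\cE_\vartheta$, the functional $\ell_j$ extends continuously, and
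\begin{equation}\label{rank}
e^{-la_j}M_j^l\longrightarrow\ell_j(\cdot)e_j\quad\text{in operator norm on }\cE_\vartheta\text{ as }l\to\infty.
\end{equation}
Approximating $1$ by cutoffs shows that $\ell_1(1,0)=\frac12\int\phi_1>0$. Also $\ell_j(e_{j-1})>0$ for $j\ge2$, because the eigenfunctions are positive.

\medskip\noindent{\bf Step 2: choosing the sign.}
We choose $f_0\in\cH_1$ so that $e_0=\pm U^{f_0}(1,0)(1,0)$ satisfies $\ell_1(e_0)>0$. For the plus sign take $f_0=0$. For the minus sign take $f_0=-\pi^2k(\cdot/R)$, with $k$ from \eqref{k} and $R$ large. Indeed, $|f_0|\le\pi^2$ and $\|\vartheta(f_0+\pi^2)\|_2\to0$ as $R\to\infty$. Comparing by Duhamel's formula with the solution $\cos\pi s$ for the potential $-\pi^2$, we find $U^{f_0}(1,0)(1,0)\to(-1,0)$ in $\cE_\vartheta$.

Define $h^T$ from $h(\cdot/T)$ by rounding the jump times down to integers and replacing the value on $[0,1)$ by $f_0$. The replacement changes the norm by $O(1)$, and $\alpha_0>0$. Hence $\|h^T\|_\cH\le rT^{\alpha_0/2}$ for large $T$.

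\medskip\noindent{\bf Step 3: stability of the growth.}
We claim that there is $\eta>0$ such that, for large $T$ and any real potential $Z$ with $\max_I[Z]_I\le2\eta$,
\begin{equation}\label{half}
\pm u^{h^T+Z}(T,\cdot)\ge e^{yT}\quad\text{on at least half of the unit ball.}
\end{equation}
Let $c_0=\min\{1,\ell_1(e_0),\dots,\ell_n(e_{n-1})\}$ and $c_1=\frac12\min_{|x|\le1}\phi_n$. Let $O_j$ be the closed ball of radius $\delta$ about $e_j$ in the real space $\cE_\vartheta$. Choose $\delta$ so small that $\Phi(h)-\delta>y$, that $\ell_j\ge c_0/2$ on $O_{j-1}\cup O_j$, and that the first component of each element of $O_n$ exceeds $c_1$ on half of the unit ball. The last condition can be met by Chebyshev's inequality.

By \eqref{rank} there is an integer $L$ with $e^{-\delta L}\le c_0/2$ such that
\[
\|e^{-la_j}M_j^l\psi-\ell_j(\psi)e_j\|_{\cE_\vartheta}\le c_0\delta/4\qquad(\psi\in O_{j-1}\cup O_j,\ l\ge L).
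\]
Let $U$ be the propagator of $f_j+Z$ across $l\in[L,2L]$ unit intervals. If $\eta$ is small, Lemma \ref{Y}(ii) gives the same inequality for $U$ in place of $M_j^l$, with the bound $c_0\delta/2$. So $U\psi\in\lambda O_j$, where $\lambda=e^{la_j}\ell_j(\psi)\ge e^{l(a_j-\delta)}$. For small $\eta$ the state at time $1$ also lies in $\pm O_0$.

Cut each stretch of $[1,T]$ on which $h^T$ is constant into pieces with integer lengths in $[L,2L]$, and iterate. The state at time $T$ lies in $\pm\lambda O_n$ with $\log\lambda\ge T(\Phi(h)-\delta)-O(1)$. This proves \eqref{half}.

\medskip\noindent{\bf Step 4: the cost.}
Let $h^T$ correspond to $\varphi\in L^2(\nu)$, and put $h_\ve=\int e^{i\tau s+i\xi\cdot x}\varphi\,d\nu_\ve$. Then $h_\ve\in r\sqrt N\,O$, and $h_\ve\to h^T$ in $\cH$. By Lemma \ref{CMb}, $\max_I[h_\ve-h^T]_I\le\eta$ for small $\ve$. By \eqref{borell}, the event $\sigma W_\ve-h_\ve\in D_\eta$ has probability at least $\frac12e^{-Nr^2/2}$. On this event \eqref{half} applies to
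\[
Z=h_\ve-h^T+\chi(\sigma W_\ve-h_\ve).
\]
Since $h^T+Z=\sigma W_\ve$ for $|x|\le3T$, the two potentials give the same solution on the unit ball at time $T$. Stationarity and Fubini's theorem give
\[
\P\{\pm u^{\sigma W_\ve}(T,0)\ge e^{yT}\}\ge\tfrac14e^{-Nr^2/2}.
\]
Let $\ve\to0$, then $T\to\infty$, and then $r^2\downarrow(y/\cK)^{4-\alpha}$. This proves \eqref{LDP}.\qed

\section{Proof of Theorem \ref{th2}}\label{moments}

In \eqref{scale} take $T=\lfloor(p\,t^{4-\alpha-\alpha_0})^{1/(3-\alpha)}\rfloor$. Then
\[
T\to\infty,\qquad N\sim pT,\qquad\sigma^2\sim T^{\alpha_0-1}/p,\qquad\log N=O(\log T).
\]
In particular $\sigma^2\log T\to0$. The right side of \eqref{mom} is asymptotic to $\cL pT$.

\subsection{Absolute moments}

The lower bound follows from $\E|u|^p\ge e^{pyT}\P\{u\ge e^{yT}\}$, together with \eqref{LDP} and \eqref{var}.

For the upper bound, write $\cY=\cY(\sigma\chi W_\ve)$ and $g(r)=\cK r^{2/(4-\alpha)}+\delta(1+r^2)$, with $\delta$ small. Since $\sigma^2p$ is bounded, Lemma \ref{point} and H\"older's inequality give
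\[
\E|u^{\sigma W_\ve}(T,0)|^p\le(\E\Theta^{p/\delta})^\delta\big(\E\cY^{\frac p{1-\delta}}\big)^{1-\delta}\le(C_\delta T^C)^p\big(\E\cY^{\frac p{1-\delta}}\big)^{1-\delta}.
\]
By \eqref{up}, $\log\cY$ is stochastically dominated by $Tg(R)$, where $R\ge0$ and $NR^2/2$ is a standard exponential variable. As $\E e^{(1-\delta)NR^2/2}=1/\delta$,
\[
(1-\delta)\log\E\cY^{\frac p{1-\delta}}\le\log\frac1\delta+\sup_{r\ge0}\Big\{pTg(r)-(1-\delta)^2\frac{Nr^2}2\Big\}.
\]
Let $\ve\to0$, divide by $pT$, let $T\to\infty$, and finally let $\delta\to0$. By \eqref{var} the resulting bound is $\cL$. This proves part (1).

\subsection{Signed moments}\label{signed}

Assume \eqref{pos}. By part (1), only the lower bound is needed. It does not follow from Theorem \ref{th3}, because the two tails have the same rate. Adding coordinates if necessary, we take $d=3$. Then $G$ is a positive space-time measure on the forward light cone. Its space-time convolution square is
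\begin{equation}\label{GG}
G*G=\frac1{8\pi}1_{\{|x|<s\}}\,ds\,dx,
\end{equation}
since the Laplace transform of either side is the kernel $e^{-\lambda|x|}/(8\pi\lambda)$ of $(\lambda^2-\Delta)^{-2}$. The $l$th term of $u^V(T,0)$ is the integral of $V(z_1)\cdots V(z_l)$ against a positive measure on chains, of mass $T^{2l}/(2l)!$. So all the Wick expansions below converge absolutely.

\medskip\noindent{\bf Step 1: non-negative controls.}
Let $Q$ be convolution with $|s|^{-\alpha_0}\gamma(x)$, so that $\la h,Q\varphi\ra_\cH=\int h\varphi$. Let $\tilde h$ be the projection of $h\in\cH$ on the closure of the convex cone
\[
\{Q\varphi:\ 0\le\varphi\in C_c^\infty((0,1)\times\R^3)\}.
\]
Then $\|\tilde h\|_\cH\le\|h\|_\cH$, and $\int(\tilde h-h)\varphi\ge0$ for all such $\varphi$. Take $\varphi=c(s)g(x)^2$, with $g$ in a countable $H^1$-dense subset of $C_c^\infty$. We get $\Lambda(\tilde h(s))\ge\Lambda(h(s))$ for almost every $s\in(0,1)$. By \eqref{var} and continuity, it is therefore enough to show that, for each such $\varphi\neq0$,
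\begin{equation}\label{goal}
\liminf\frac1{pT}\log\E u_\sigma^p(T,0)\ge\Phi(Q\varphi)-\tfrac12\|Q\varphi\|_\cH^2 .
\end{equation}

\medskip\noindent{\bf Step 2: a noise that is piecewise constant in time.}
Divide $[0,1]$ into $n$ equal intervals $J_i$. Put $q_n(s,r)=((|i-j|+2)/n)^{-\alpha_0}$ on $J_i\times J_j$. This kernel is non-negative definite, being a mixture of the kernels $e^{-\lambda|i-j|/n}$. Let $V$ be the centered Gaussian field with covariance
\[
N^{-1}q_n(s/T,r/T)\gamma_\ve(x-y),\qquad\gamma_\ve(x)=\int e^{i\xi\cdot x-\ve''|\xi|^2}\mu(d\xi)\ge0 .
\]
On $TJ_i$ it equals a field $V_i(x)$ independent of time. On $J_i\times J_j$ we have $|s-r|\le(|i-j|+1)/n$. So for small $\ve$ the covariance of $V$ is pointwise at most that of $\sigma W_\ve$, and Wick's formula gives
\begin{equation}\label{comp}
\E u^{\sigma W_\ve}(T,0)^p\ge\E u^V(T,0)^p .
\end{equation}

Put $h_n(s)=\int_0^1q_n(s,r)\,\gamma*\varphi(r)\,dr$ and $v_n=\int h_n\varphi$. Since $(|s-r|+3/n)^{-\alpha_0}\le q_n\le|s-r|^{-\alpha_0}$, we have $h_n\to Q\varphi$ uniformly on $[0,1]\times\R^3$. Hence
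\begin{equation}\label{hn}
\Phi(h_n)\to\Phi(Q\varphi),\qquad v_n\to\|Q\varphi\|_\cH^2 .
\end{equation}
The value of $h_n$ on $J_i$ is $f_i=\gamma*\varphi_i\ge0$, for some non-zero $0\le\varphi_i\in C_c^\infty$. If $g$ is a normalized Gaussian of width $b\to\infty$, homogeneity gives $\la f_i,g^2\ra\sim cb^{-\alpha}$, while $\|\nabla g\|_2^2=Cb^{-2}$. So $\Lambda(f_i)>0$. Choose $R$ such that no $f_i$ vanishes identically on the ball $B_R$.

\medskip\noindent{\bf Step 3: a minorant that is an even power.}
Fix an even integer $m$, and divide each $TJ_i$ into $m$ blocks of length $S=T/(nm)$. Call the last $\ell=2R+5$ time units of a block its \emph{gap}, and the rest its \emph{core}. The \emph{entrance} and the \emph{exit} of a core are the products of $B_R$ with its first and last unit of time.

The Wick expansion of $\E u^V(T,0)^p$ is a sum of non-negative integrals over $p$ chains. We keep only the configurations in which each chain has both of these properties:
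\begin{itemize}
\item in each core it has at least two vertices, the first in the entrance and the last in the exit;
\item in each gap it has exactly two vertices, and they are paired with each other.
\end{itemize}

Consider one passage through a gap. It goes from $z$ in an exit, through $z_1$ and $z_2$, to a point $z'$ which is either in the next entrance or equal to $(T,0)$. Restrict the step $z_2-z_1$ to duration at most $1$. With its covariance factor, this step has total weight
\[
\frac{(n/2)^{\alpha_0}}N\int\frac{1-\cos|\xi|}{|\xi|^2}e^{-\ve''|\xi|^2}\mu(d\xi)\ge\frac cN .
\]
The other two steps are light-like. Their total duration is at least $\ell-1$, and their total displacement is at most $2R+1$. Each of them therefore lasts longer than $1$, so $z_1$ and $z_2$ automatically lie in the gap. By \eqref{GG}, for each such $z'$, integrating out $z_1$ and $z_2$ leaves a measure in $z$ that dominates $(c/N)\,dz$ on the exit.

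This lower bound does not depend on $z'$, so the chain weight factorizes over the cores. In a time-independent potential $f$, the chains in one core contribute
\[
F(f)=\int_0^1\!\!\int_{S-\ell-1}^{S-\ell}\big\la f1_{B_R},\,G^f(s'-s)\,f1_{B_R}\big\ra\,ds'\,ds ,
\]
where $G^f=G+GfG+\cdots$ is the Green operator of $\partial_s^2-\Delta-f$. All pairings of the core vertices have been kept. Using Wick's formula in reverse, we obtain
\begin{equation}\label{minor}
\E u^V(T,0)^p\ge\Big(\frac cN\Big)^{pnm}\,\E\mathcal F(V)^{mp},\qquad\mathcal F(V)=\prod_{i=1}^nF(V_i).
\end{equation}

\medskip\noindent{\bf Step 4: estimating the even power.}
Define $h_{n,\ve}\ge0$ and $v_{n,\ve}$ like $h_n$ and $v_n$, with $\gamma_\ve$ in place of $\gamma$. The density
\[
Z=\exp\Big\{N\iint\varphi(s,x)V(Ts,x)\,ds\,dx-\frac N2v_{n,\ve}\Big\}
\]
shifts each $V_i$ by the value $f_{i,\ve}$ of $h_{n,\ve}$ on $J_i$. The kernels of $\mathcal F$, the shifts and the covariance of $V$ are all non-negative. So Wick's formula gives $\E[\mathcal F(V)Z]\ge\prod_iF(f_{i,\ve})\ge0$. Since $mp$ is even, H\"older's inequality gives
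\begin{equation}\label{hold}
\E\mathcal F(V)^{mp}\ge\prod_{i=1}^nF(f_{i,\ve})^{mp}\,\exp\Big\{-\frac{mp}{mp-1}\cdot\frac{Nv_{n,\ve}}2\Big\}.
\end{equation}
For fixed $T$, we have $F(f_{i,\ve})\to F(f_i)$ and $v_{n,\ve}\to v_n$ as $\ve\to0$.

Let $H=\Delta+f_i$ and $\psi=f_i1_{B_R}$. The function $e^H\psi$ is continuous and strictly positive, so it dominates a positive multiple of any normalized $0\le g\in H^1\cap C_c$. By positivity of the semigroup and Jensen's inequality,
\[
\la\psi,e^{(s+2)H}\psi\ra\ge c_g\exp\{s(\la f_i,g^2\ra-\|\nabla g\|_2^2)\},\qquad s\ge0 .
\]
Hence the spectral measure of $\psi$ has $\Lambda(f_i)>0$ in its support. Now $G^{f_i}(s)=\sinh(s\sqrt H)/\sqrt H$, and the negative spectrum contributes $O(s)$ to $\la\psi,G^{f_i}(s)\psi\ra$. Therefore $\log F(f_i)\ge S\sqrt{\Lambda(f_i)}-o(S)$ as $S\to\infty$.

Combine this with \eqref{comp}, \eqref{minor} and \eqref{hold}, and recall that $\log N=O(\log T)$. We obtain
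\[
\liminf\frac1{pT}\log\E u_\sigma^p(T,0)\ge\Phi(h_n)-\frac m{m-1}\cdot\frac{v_n}2 .
\]
Let $m\to\infty$ and then $n\to\infty$. By \eqref{hn} this gives \eqref{goal}, and part (2) is proved.\qed

\subsection{Proof of Corollary \ref{cor}}

Let $\|h\|_\cH\le1$. Choose near-maximizers $g(s,\cdot)$ for $\Lambda(h(s))$ measurably from a countable dense set. By the Cauchy--Schwarz inequality in $\cH$, $\int_0^1\la h(s),g(s)^2\ra ds$ is at most the square root in the definition of $\mathcal M$. Hence
\[
\Phi(h)^2\le\int_0^1\Lambda(h(s))\,ds\le\mathcal M,
\]
and so $\cK\le\sqrt{\mathcal M}$. With $b=4-\alpha$,
\[
\Big(\frac{\cL_0}\cL\Big)^{b-1}=\Big(\frac{\sqrt{\mathcal M}}\cK\Big)^b\;\frac{b^{b/2}(b-2\alpha_0)^{(b-2\alpha_0)/2}}{(b-\alpha_0)^{b-\alpha_0}} .
\]
The last fraction exceeds $1$, because $x\log x$ is strictly convex and $\alpha_0>0$.\qed

\section{Appendix}

\begin{lemma}\label{gap}
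Assume \eqref{hom}, and suppose that the support of $\mu$ spans $\R^d$. Then gapped potentials are dense in $\cH_1$.
\end{lemma}

\begin{proof}
By homogeneity there is a probability measure $\varsigma$ on the unit sphere such that
\begin{equation}\label{k}
k(x):=\frac1{\mu\{|\xi|\le1\}}\int_{|\xi|\le1}e^{i\xi\cdot x}\mu(d\xi)=\int\Big(\int_0^1\cos(r\,\theta\cdot x)\,\alpha r^{\alpha-1}dr\Big)\varsigma(d\theta).
\end{equation}
Clearly $k\in\cH_1$ and $|k|\le k(0)=1$. By the spanning assumption there is $c_0>0$ with $\int(\theta\cdot e)^2\varsigma(d\theta)\ge2c_0$ for every unit vector $e$. Hence $\varsigma\{(\theta\cdot e)^2\ge c_0\}\ge c_0$. The Riemann--Lebesgue lemma then gives $\limsup_{|x|\to\infty}k(x)\le1-c_0$. Choose $b>0$ such that $k\ge1-c_0/2$ on $\{|x|\le b\}$.

It is enough to approximate an $f\in\cH_1$ with compact Fourier support. Such an $f$ is bounded together with all its derivatives. Let $R>0$, and let $\zeta$ be a smooth bump supported in $\{|x|\le bR\}$, with $\|\zeta\|_2=1$ and $\|\nabla\zeta\|_2^2\le CR^{-2}$. For $E(g)=\la f,g^2\ra-\|\nabla g\|_2^2$ we have
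\[
\int E\big(\zeta(\cdot-y)g\big)\,dy=E(g)-\|\nabla\zeta\|_2^2\|g\|_2^2 .
\]
So there is a normalized $g$, supported in some ball $\{|x-x_0|\le bR\}$, with $E(g)\ge\Lambda(f)-CR^{-2}$.

For $\delta>0$ put $\tilde f=f+\delta R^{-\alpha/2}k((\cdot-x_0)/R)$. Then $\|\tilde f-f\|_{\cH_1}=\delta\|k\|_{\cH_1}$, and
\[
\Lambda(\tilde f)\ge\Lambda(f)+(1-c_0/2)\delta R^{-\alpha/2}-CR^{-2}.
\]
The function $(k-1+c_0)_+$ vanishes at infinity. By Weyl's theorem, the essential spectrum of $\Delta+\tilde f$ therefore does not exceed $\Lambda(f)+(1-c_0)\delta R^{-\alpha/2}$. Since $\alpha/2<2$ and $\Lambda(f)\ge0$, the potential $\tilde f$ is gapped for large $R$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
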